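\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}

\begin{document}

\title{The Complete Vacuum Structure of the\\ Blown-Up $Z_3$ Orientifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the $D$ and $F$ flat directions of the $U(12)\times SO(8)$ Type I orientifold when a blow-up induces a Fayet-Iliopoulos (FI) term $\xi$. For $\xi>0$ there is no supersymmetric vacuum, and the potential is bounded below by a positive multiple of $\xi^2$. Near the origin of field space the obstruction persists to all orders in the superpotential and K\"ahler potential. For $\xi<0$ the moduli space of the renormalizable theory has exactly five irreducible components, of dimensions $54$, $38$, $26$, $19$ and $17$, four of which involve both kinds of matter field. We list all surviving gauge groups and determine the massless spectra. The known twelve-parameter set of vacua is precisely the locus on which a whole family stays light. No blown-up vacuum is chiral, and the same holds in any orientifold gauge theory with generic FI terms.
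\end{abstract}

\section{Introduction}

Type I orientifolds are a class of four-dimensional $N=1$ string vacua in which the gauge group, the spectrum and the leading couplings can all be computed. The prototype is the $Z_3$ model of Angelantonj, Bianchi, Pradisi, Sagnotti and Stanev (ABPSS) \cite{ABPSS}. Its charged matter consists of three families of bifundamentals $\psi$ and antisymmetric tensors $\chi$.

The $U(1)$ of this model is anomalous, and the anomaly is cancelled by twisted closed-string fields \cite{DM,IRU}. In a perturbative heterotic vacuum the associated Fayet-Iliopoulos (FI) term would have a fixed value. Here it is controlled by the blowing-up modes \cite{DM,LLN}. Resolving the singularity therefore forces charged fields to acquire vacuum expectation values (VEV's), and the physics of the blown-up model depends on which VEV's are allowed.

Cveti\v c, Everett, Langacker and Wang \cite{CELW} studied this question with holomorphic invariant polynomials. For $\xi<0$ they found a twelve-parameter set of $\chi^6$ directions with generic gauge group $SO(8)\times SU(2)^6$ and one light family, together with some examples of lower symmetry. They found no flat direction for $\xi>0$ and none involving both $\psi$ and $\chi$, but did not exclude either. Cveti\v c and Langacker \cite{CL} later constructed directions with both fields at $\xi=0$, which describe moving branes. To our knowledge no classification has been given.

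More is known about the oriented $\C^3/Z_3$ quiver. Douglas, Fiol and R\"omelsberger \cite{DFR} argued that one set of arrows vanishes in every bound state other than the point-like brane, and obtained a quadratic bound on the ranks. A vanishing statement of this kind is proved, and combined with that bound, in \cite{BDLP}. These ideas underlie Sections III and IV A, and the bare non-existence statement for $\xi>0$ could also be extracted from them. Generic triples of antisymmetric matrices of even size were described by Beauville \cite{B}. The general theory of orthogonal quiver representations is developed in \cite{DW,Y}.

Our purpose is to solve the restabilization problem of \cite{CELW} in full. We put every vacuum in a normal form, and from it obtain all components of the moduli space, all surviving gauge groups, and the light fields. We also show that the obstruction for $\xi>0$ cannot be evaded by a runaway direction, nor, at small VEV's, by higher-order couplings.

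Section II sets out the model and the flatness conditions. Section III derives the normal form, and Section IV gives the classification. Section V contains our conclusions. Two longer proofs and an extension to the $Z_7$ and $Z_3\times Z_3$ orientifolds are in the appendices.

\section{ABPSS model and flatness conditions}

\subsection{Spectrum, superpotential and FI term}

The gauge group is $SO(8)\times U(12)$, and the matter fields are
\[
\psi_\alpha=(8,\overline{12})_{-1},\qquad \chi_\alpha=(1,66)_{+2},\qquad \alpha=1,2,3 .
\]
It is useful to allow any group $SO(m)\times U(n)$ with $n>m\ge0$. The cases $n=m+4$ also describe D3-branes at the orientifold of $\C^3/Z_3$ \cite{GHW}.

We write $\psi_\alpha$ as an $m\times n$ matrix and $\chi_\alpha$ as an antisymmetric $n\times n$ matrix. They transform as $\psi_\alpha\to o\psi_\alpha g^{-1}$ and $\chi_\alpha\to g\chi_\alpha g^T$. The renormalizable superpotential is
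\begin{equation}
W_3=y\,\epsilon^{\alpha\beta\gamma}\tr(\psi_\alpha\chi_\gamma\psi_\beta^T),\qquad y\neq0 .
\end{equation}
The anomalous $D$ term is $\sum_\alpha\tr(\chi_\alpha\chi_\alpha^\dagger-\psi_\alpha^\dagger\psi_\alpha)+\xi$. This is the convention of \cite{CELW}, where $\xi<0$ is associated with the geometric blow-up. As there, we work classically in global supersymmetry and hold $\xi$ fixed. Unless stated otherwise, $W=W_3$ and the K\"ahler potential is canonical.

Put $\zeta=-\xi/n$, $P=\sum_\alpha\psi_\alpha\psi_\alpha^\dagger$ and $Q=\sum_\alpha\psi_\alpha^\dagger\psi_\alpha$. The $F$ and $D$ flatness conditions are
\begin{gather}
\psi_\alpha^T\psi_\beta=\psi_\beta^T\psi_\alpha,\qquad \psi_\alpha\chi_\beta=\psi_\beta\chi_\alpha, \label{F}\\
\sum_\alpha\chi_\alpha\chi_\alpha^\dagger-Q=\zeta\,1_n,\qquad P=\bar P. \label{D}
\end{gather}

\subsection{Chan-Paton form of the conditions}

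On the Chan-Paton space $E=E_0\oplus E_1\oplus E_2=\C^m\oplus\C^n\oplus\C^n$ define
\begin{equation}
X_\alpha(q,u,v)=(\psi_\alpha v,\ \psi_\alpha^Tq,\ \chi_\alpha u),\qquad J(q,u,v)=(-\bar q,\bar v,\bar u).
\end{equation}
Each $X_\alpha$ raises the $Z_3$ degree by one. The map $J$ is an antiunitary involution with $JX_\alpha J=-X_\alpha^\dagger$. Conditions (\ref{F}) and (\ref{D}) become
\begin{equation}
[X_\alpha,X_\beta]=0,\qquad \sum_\alpha[X_\alpha,X_\alpha^\dagger]=\Theta\equiv{\rm diag}(0,-\zeta,\zeta). \label{X}
\end{equation}

We use two standard theorems. Below, $\phi$ denotes all matter fields, $\tr\lambda$ is the trace of a gauge generator in $\C^n$, and $\|\cdot\|$ is the Hilbert-Schmidt norm.

\medskip\noindent{\it $D$ flatness and stability} \cite{KN,King}. Call $\phi$ semistable if $\zeta\tr\lambda\ge0$ for every Hermitian generator $\lambda$ such that $e^{-t\lambda}\phi$ converges as $t\to\infty$. This holds if and only if the closure of the complexified orbit of $\phi$ contains a $D$ flat point, which is then unique up to a gauge transformation. The vacua modulo gauge transformations thus form an algebraic variety. At a $D$ flat point the complex stabilizer is the complexification of the unbroken group. For $\zeta=0$, some homogeneous invariant of positive degree is nonzero at each nonzero $D$ flat point. Finally, a stable quiver representation has a $D$ flat point in its orbit.

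\medskip\noindent{\it Slice theorem} \cite{slice}. Suppose there is no superpotential. Consider a vacuum with unbroken group $H$, and let $N$ be the representation of uneaten fields. Near this vacuum, the moduli space and its unbroken groups coincide with those near the origin of the $H$ gauge theory with matter $N$ and no FI term.

\section{Vacuum restabilization and the normal form}

Fix a solution of (\ref{X}). Any operator $T$ of degree zero commutes with $\Theta$, so
\begin{equation}
\sum_\alpha\Big(\|[X_\alpha^\dagger,T]\|^2-\|[X_\alpha,T]\|^2\Big)=\tr\big(T^\dagger[\Theta,T]\big)=0 . \label{comm}
\end{equation}
Hence if $T$ commutes with all $X_\alpha$, it also commutes with all $X_\alpha^\dagger$.

This applies to $Z_{\alpha\beta\gamma}=X_\alpha X_\beta X_\gamma$, which are therefore commuting normal operators. Their joint eigenspaces are orthogonal, graded, and invariant under $X_\alpha$ and $X_\alpha^\dagger$. Since $JZJ=-Z^\dagger$, the map $J$ exchanges eigenspaces with opposite eigenvalues.

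\medskip\noindent{\it Nonzero eigenvalues.} Let $E'$ be an eigenspace on which some $Z_{\alpha\beta\gamma}$ is nonzero. By polarization, some linear combination $Y$ of the $X_\alpha$ has $Y^3$ equal to a nonzero scalar on $E'$. Each $X_\alpha Y^2$ is also a scalar there, so $X_\alpha$ is a multiple of $Y$. After rescaling $Y$,
\[
X_\alpha=z_\alpha Y,\qquad \sum_\alpha|z_\alpha|^2=1,\qquad [Y,Y^\dagger]=\Theta\quad\text{on }E'.
\]
Since $Y$ is invertible, $E'_0$, $E'_1$ and $E'_2$ have a common dimension $k'$.

Any operator on one $E'_i$ extends uniquely to a degree-zero operator on $E'$ that commutes with $Y$. By (\ref{comm}) the extension commutes with $Y^\dagger Y$, so $Y^\dagger Y$ is a scalar on each $E'_i$. We can therefore choose orthonormal bases $e_j\in E_2'$, $q_j\in E_0'$ and $f_j\in E_1'$ with
\[
Ye_j=a\,q_j,\qquad Yq_j=b\,f_j,\qquad Yf_j=c\,e_j,\qquad a,b>0,\quad c\neq0 .
\]
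The $D$ terms give $b=a$ and $|c|^2-a^2=\zeta$.

The mirror space $JE'$ is orthogonal to $E'$. Set $e_j'=\bar f_j$. Using $JX_\alpha J=-X_\alpha^\dagger$, the fields on $E'\oplus JE'$ are
\[
\psi_\alpha=a z_\alpha\sum_j\big(q_je_j^\dagger+\bar q_je_j'^\dagger\big),\qquad
\chi_\alpha=c z_\alpha\sum_j\big(e_je_j'^T-e_j'e_j^T\big).
\]
Now pass to the real orthonormal vectors $\sqrt2\,{\rm Re}\,q_j$ and $\sqrt2\,{\rm Im}\,q_j$, and to $(e_j+e_j')/\sqrt2$ and $-i(e_j-e_j')/\sqrt2$. Absorbing a phase into $c$, we obtain $k'$ copies of the {\it mixed block}
\begin{equation}
\psi_\alpha=a z_\alpha 1_2,\qquad \chi_\alpha=c z_\alpha\Omega,\qquad
\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad |c|^2-a^2=\zeta . \label{mixed}
\end{equation}

Conversely, (\ref{mixed}) solves (\ref{F}) and (\ref{D}). It is complex gauge equivalent to $\psi_\alpha=w_\alpha1_2$, $\chi_\alpha=w_\alpha\Omega$, where $w=(a^2c)^{1/3}z\in\C^3\setminus0$. The eigenvalues of $Z_{\alpha\beta\gamma}$ on it are $\pm iw_\alpha w_\beta w_\gamma$. Up to $O(2)\times U(2)$ the block is labelled by $w$ modulo sixth roots of unity. It is the extension to $\xi\ne0$ of the moving brane of \cite{CL}.

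\medskip\noindent{\it Zero eigenvalue.} The common kernel of the $Z_{\alpha\beta\gamma}$ is $J$ invariant. It carries a solution with ranks $(m-2k,n-2k)$, where $k$ is the total number of mixed blocks. We call this solution the remainder.

In the remainder $\psi_\gamma^T\psi_\alpha\chi_\beta=0$. Fix $\alpha,\beta$ and put $M=\psi_\alpha\chi_\beta$. Then $\bar PM=0$, and the $SO(m)$ $D$ term gives $PM=0$. Hence $\psi_\gamma^\dagger M=0$ for every $\gamma$, and
\[
M^\dagger M=\chi_\beta^\dagger\psi_\alpha^\dagger M=0 .
\]
Thus all products $\psi_\alpha\chi_\beta$ vanish. The positive semidefinite matrices $Q$ and $\sum\chi_\alpha\chi_\alpha^\dagger$ then have zero product, while their difference is $\zeta 1$. We have shown the following.

\medskip\noindent{\bf Result 1.} {\it Every vacuum is gauge equivalent to a direct sum of $k\le m/2$ mixed blocks and a remainder. In the remainder $\psi=0$ if $\zeta>0$, $\chi=0$ if $\zeta<0$, and both vanish if $\zeta=0$. Every direct sum of mixed blocks and such a remainder is a vacuum.}

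\medskip
The change of basis can be taken in $SO(m)$ rather than $O(m)$. If $m>2k$, a reflection in the remainder corrects the orientation. If $m=2k$, a reflection in one mixed block does so, and only reverses the sign of its $c$. For $\zeta=0$, Result 1 shows that moving branes of the type found in \cite{CL} exhaust the vacua.

\section{Flat directions}

\subsection{Positive FI term}

Let $\zeta<0$. The remainder has ranks $n'>m'$, with $\chi=0$ and $Q=|\zeta|1_{n'}$. In particular $\psi\ne0$, so $m'>0$. The first $F$ condition gives
\[
\sum_{\alpha,\beta}\tr\big(\psi_\beta\psi_\alpha^\dagger\bar\psi_\beta\psi_\alpha^T\big)
=\sum_{\alpha,\beta}\tr\big(\psi_\alpha^T\psi_\beta\,\psi_\beta^\dagger\bar\psi_\alpha\big)=\tr P\bar P=\tr P^2 .
\]
Since $\tr P=n'|\zeta|$, the Cauchy-Schwarz inequality gives $\tr P^2\ge n'^2\zeta^2/m'$. Therefore
\begin{equation}
0\le\sum_{\alpha,\beta}\big\|\psi_\alpha\psi_\beta^\dagger-\bar\psi_\beta\psi_\alpha^T\big\|^2
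=2\tr Q^2-2\tr P^2\le2n'\zeta^2\Big(1-\frac{n'}{m'}\Big)<0 .
\end{equation}
This contradiction proves part (a) of the next statement. Parts (b) and (c) are proved in Appendix B.

\medskip\noindent{\bf Result 2.} {\it Let $n>m$ and $\xi>0$.

(a) There is no supersymmetric vacuum.

(b) The scalar potential is at least $C\xi^2$ on all of field space, where $C>0$ depends only on the ranks and couplings.

(c) Let $W=W_3+O(\phi^4)$ be any gauge-invariant holomorphic superpotential, and let $K$ be any smooth gauge-invariant K\"ahler potential with positive metric. Then some neighborhood of $\phi=0$ contains no supersymmetric vacuum for any $\xi>0$.}

\medskip
In particular, none of the $\psi^{12}$ directions considered in \cite{CELW} can be made $F$ flat. From now on we take $\zeta>0$.

\subsection{Directions involving only $\chi$}

The remainder is now a triple of antisymmetric $d\times d$ matrices with $\sum\chi_\alpha\chi_\alpha^\dagger=\zeta1_d$. Let $\cN_d$ be the space of such triples modulo $U(d)$. It is the invariant-theory quotient of the projective space $\mathbb P(\C^3\otimes\Lambda^2\C^d)$ by $SL(d)$, and so is irreducible.

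Define antilinear maps $\sigma_\alpha x=\chi_\alpha\bar x$ on $V=\C^d$. They satisfy $x^\dagger\sigma_\alpha x'=-x'^\dagger\sigma_\alpha x$, so the orthogonal complement of an invariant subspace is invariant. Hence $V$ splits into irreducible blocks.

The unbroken group $H_\chi$ consists of the unitary matrices that commute with the $\sigma_\alpha$. By Schur's lemma, the complex-linear maps commuting with an irreducible block form a real division algebra, which is $\mathbb R$, $\C$ or $\mathbb H$. Appendix A determines the sizes $s$ for which each type exists:
\begin{equation}
\begin{array}{c|c|c|c}
\text{type}&\text{allowed sizes }s&\text{group for $r$ copies}&\text{contribution to }V\\ \hline
\mathbb R&3,\ 5,\text{ and all }s\ge7&O(r)&s\times{\bf r}\\
\C&\text{even }s\ge6&U(r)&\frac s2\times({\bf r}+\bar{\bf r})\\
\mathbb H&\text{even }s\ge2&Sp(2r)&\frac s2\times{\bf 2r}
\end{array}\label{blocks}
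\end{equation}
The block of size $3$ is unique. Every other entry contains infinitely many inequivalent blocks.

The last column shows that $V\simeq\bar V$ under $H_\chi$. The uneaten $\chi$ fields therefore transform as
\begin{equation}
N=3\Lambda^2V-V\otimes\bar V+\ad H_\chi=2\Lambda^2V-S^2V+\ad H_\chi . \label{N}
\end{equation}
Appendix A also gives the dimensions and generic groups:
\begin{equation}
\begin{array}{c|ccc}
d&4&6&d\ge7\\ \hline
\dim\cN_d&5&10&d(d-3)/2\\
\text{generic }H_\chi&SU(2)&U(1)&Z_2
\end{array}\label{dims}
\end{equation}

The twelve-parameter set of \cite{CELW} consists of six blocks $\chi_\alpha=\sqrt\zeta z_\alpha\Omega$ of size $2$. For $H_\chi=SU(2)^6$, formula (\ref{N}) reproduces the $72$ massless $\chi$ states counted there. A generic point of $\cN_{12}$ is instead a single block. By \cite{B} it corresponds to a plane sextic, ${\rm Pf}(\sum x_\alpha\chi_\alpha)=0$, with a rank-two bundle of canonical determinant, in agreement with $54=27+27$.

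\subsection{Moduli space and surviving gauge groups}

We now set $(m,n)=(8,12)$. Let $\cM_k$ be the closure of the set of vacua with exactly $k$ mixed blocks.

\medskip\noindent{\bf Result 3.} {\it For $\xi<0$ the moduli space is connected, and its irreducible components are $\cM_0,\dots,\cM_4$:}
\begin{equation}
\begin{array}{c|c|l}
k&\dim_\C\cM_k&\text{generic gauge group}\\ \hline
0&54&SO(8)\times Z_2\\
1&38&SO(6)\times U(1)\times Z_2\\
2&26&SO(4)\times U(1)^2\times Z_2\\
3&19&U(1)^5\\
4&17&SU(2)\times U(1)^4
\end{array}
\end{equation}
{\it The groups that survive at some vacuum are exactly}
\begin{equation}
H=SO(8-2k)\times\prod_jU(k_j)\times\prod_iG_i,\qquad \sum_jk_j=k\le4,\qquad\sum_i r_is_i=12-2k . \label{H}
\end{equation}
{\it Here each triple $(s_i,r_i,G_i)$ is taken from (\ref{blocks}), and $s_i=3$ occurs for at most one $i$.}

\medskip
To prove this, form the direct sum of the blocks $(w^{(j)}1_2,\,w^{(j)}\Omega)$ with a semistable $\chi$ remainder. This defines an algebraic map from $(\C^3\setminus0)^k\times\cN_{12-2k}$ to the moduli space. By Result 1 its image is the set of vacua with $k$ mixed blocks. Its fibers are finite, because the eigenvalues of $Z$ determine the $w^{(j)}$ up to finitely many choices and the kernel of $Z$ determines the remainder. So $\cM_k$ is irreducible of dimension $3k+\dim\cN_{12-2k}$, and (\ref{dims}) gives the listed values.

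The number of nonzero eigenvalues of $Z$ cannot increase in a limit, so $\cM_k\not\subset\cM_{k'}$ for $k'<k$. The dimensions exclude $k'>k$. The five sets are therefore distinct components. As $a\to0$ a mixed block tends to a $\chi$ block of size $2$, so every $\cM_k$ meets $\cM_0$.

An unbroken transformation preserves each eigenspace of $Z$. On an eigenspace $E'$ with nonzero eigenvalue it is an arbitrary element of $U(k')$, which also fixes its action on $JE'$ and has determinant one on $E_0'\oplus JE_0'$. On the remainder it lies in $SO(8-2k)\times H_\chi$. This gives (\ref{H}). Every group in (\ref{H}) is realized by choosing inequivalent blocks for different factors.

\subsection{Massless spectrum}

The massless chiral fields are the solutions of $[X_\alpha,\delta X_\beta]=[X_\beta,\delta X_\alpha]$ modulo complexified gauge transformations. They form the first cohomology, in the appropriate degree, of the Koszul complex of the commuting operators $\ad X_\alpha$. Each $\ad X_\alpha$ acts as zero on this cohomology, so only their joint generalized kernel contributes.

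The $X_\alpha$ have disjoint joint spectra on different eigenspaces of $Z$. Hence no massless field connects two different eigenspaces. On $E'\simeq\C^{k'}\otimes\C^3$ the operator $Y$ is diagonalizable, and the kernel of $\ad Y$ is $gl(k')\otimes{\rm span}(1,Y,Y^2)$. The differential vanishes on this kernel, and its degree-one part gives three adjoints of $U(k')$. The orientifold projection identifies them with the fields on $JE'$.

In the remainder, of size $d=12-2k$, the massless $\chi$ fields are given by (\ref{N}). Each row of $\delta\psi_\alpha$ must lie in
\begin{equation}
L=\{(v_1,v_2,v_3)\in(\C^d)^3:\ \chi_\alpha v_\beta=\chi_\beta v_\alpha\}. \label{L}
\end{equation}
The corresponding mass matrix also appears in the theory of orthogonal bundles on $\mathbb P^2$ \cite{AB}.

\medskip\noindent{\bf Result 4.} {\it The massless charged-sector fields consist of three adjoints of each $U(k_j)$, the representation $N$, and $({\bf 8-2k})\otimes L$. One has $\dim L\le d$, with equality exactly when all $\chi$ blocks have size $2$. At a generic point of each $\cM_k$ the only massless chiral fields are the moduli.}

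\medskip
To prove the bound, set $\zeta=1$ and $\ell=\dim L$. Collect an orthonormal basis of $L$ into $d\times\ell$ matrices $v_\alpha$, so that $\sum v_\alpha^\dagger v_\alpha=1_\ell$. Using (\ref{L}) in the cross term,
\begin{equation}
\sum_{\alpha,\beta}\big\|v_\alpha v_\beta^\dagger-\chi_\beta^\dagger\chi_\alpha\big\|^2
=\ell+d-2\sum_{\alpha,\beta}\|\chi_\beta v_\alpha\|^2=d-\ell .
\end{equation}
Thus $\ell\le d$.

If $\ell=d$, then $T_{\alpha\beta}\equiv\chi_\beta^\dagger\chi_\alpha=v_\alpha v_\beta^\dagger$, and
\[
T_{\alpha\beta}T_{\gamma\delta}=\chi_\beta^\dagger(\chi_\alpha v_\gamma)v_\delta^\dagger=v_\alpha(\chi_\delta v_\beta)^\dagger\chi_\gamma .
\]
This is symmetric in $\alpha,\gamma$ and in $\beta,\delta$, so the $T_{\alpha\beta}$ commute. Let $\bar x$ be a common unit eigenvector. The eigenvalues form the Gram matrix of the vectors $\sigma_\alpha x$, and the same symmetry shows that this matrix has rank one. Moreover $\sigma_\beta\sigma_\alpha x=-\bar T_{\alpha\beta}x$ is proportional to $x$. Hence $x$ and the $\sigma_\alpha x$ span a block of size $2$, and we repeat the argument on its complement. Conversely, for $\chi_\alpha=z_\alpha\Omega$ the solutions are $v_\alpha=z_\alpha u$ with $u\in\C^2$, so $\ell=d$.

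For the generic case, let $\chi_\alpha$ be proportional to the real antisymmetric spin-$j$ generators $t_\alpha$, with $j\ge1$ an integer and $[t_\alpha,t_\beta]=\epsilon_{\alpha\beta\gamma}t_\gamma$. Apply $t_\beta$ to $t_\alpha v_\beta=t_\beta v_\alpha$ and sum over $\beta$. The commutator term vanishes by (\ref{L}), leaving $v_\alpha=t_\alpha u$ with $u=-\sum t_\beta v_\beta/j(j+1)$. Then $[t_\alpha,t_\beta]u=0$, so $v=0$.

Each of $d=12,10,8,6$ is a sum of $3$'s and $5$'s, and $L=0$ is a Zariski-open condition. So $L=0$ generically for $k\le3$, while for $k=4$ the remainder contains no $\psi$ fields. By Appendix A the generic $N$ is neutral and has dimension $\dim\cN_d$. This completes the proof.

A whole family of $96$ $\psi$ fields is therefore light precisely on the twelve-parameter set of \cite{CELW}. A quite different example is
\[
(\chi_\alpha)_{ab}=\sqrt{\zeta/2}\;\epsilon_{\alpha ab}\otimes1_4 .
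\]
It preserves $SO(8)\times O(4)$ and leaves ten adjoints of $O(4)$ and no $\psi$ fields massless. Its blocks have odd size, so every $\chi^6$ invariant vanishes on it.

\subsection{Chirality}

The last result depends on neither $W$ nor the form of $K$. Consider any product of $U(n_a)$, orthogonal and symplectic groups with matter in two-index representations, as in a perturbative orientifold. Let $\zeta_a$ be the FI parameters.

\medskip\noindent{\bf Result 5.} {\it Suppose $\sum_ac_a\zeta_a\ne0$ for every nonzero integer vector with $|c_a|\le n_a$. Then at any supersymmetric vacuum the massless spectrum is self-conjugate under the unbroken group $H$. For the ABPSS model the hypothesis is just $\xi\neq0$.}

\medskip
Let $U$ be an irreducible representation of $H$ that is not equivalent to $\bar U$. Define a gauge generator $\lambda$ that acts in the defining representations as $+1$ on all copies of $U$, as $-1$ on all copies of $\bar U$, and as zero elsewhere. An $H$ invariant two-index tensor can pair $U$ only with $\bar U$, so $\lambda\phi=0$.

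The $D$ term along $\lambda$ then reduces to $\sum_a\zeta_a\tr_a\lambda=0$. Each $\tr_a\lambda$ is an integer of modulus at most $n_a$, so all of them vanish. Hence $U$ and $\bar U$ occur equally often in each defining representation. The matter representation is therefore self-conjugate under $H$. The eaten and the massive fields form self-conjugate representations, so the massless fields do too.

\section{Conclusions}

We have classified the classical vacua of the blown-up ABPSS orientifold for both signs of the FI term.

(I) For $\xi>0$ the model cannot be restabilized. The renormalizable potential is bounded away from zero, and no higher-order coupling produces a vacuum near the origin. The sign preferred on geometric grounds in \cite{CELW} is thus forced by the gauge theory.

(II) For $\xi<0$ there are five components, four of which involve both $\psi$ and $\chi$. The surviving groups are those in (\ref{H}). The group $SO(8)\times SU(2)^6$ with one light family is not generic, since it occurs on a $12$-dimensional subset of a $54$-dimensional component. No vacuum is chiral. A simple factor $SU(3)$ arises only from three coincident mixed blocks, and has only adjoint matter.

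These statements have some limits. The component $\cM_0$ is flat to all orders, because $U(1)$ invariance requires at least two $\psi$ fields in every term of $W$ \cite{CELW}. We have established the other four components, and the spectra, only for $W_3$. We have not computed the constant in Result 2(b), and we have not included supergravity or nonperturbative effects such as gaugino condensation.

For other orientifolds, Result 5 confines chiral vacua to finitely many hyperplanes in the space of FI parameters. A search for realistic blown-up models can be restricted to these hyperplanes. The set of FI parameters that admit any vacuum depends on the model, as Appendix C shows.

\appendix
\renewcommand{\thesection}{\Alph{section}}

\section{Irreducible $\chi$ blocks}

We prove (\ref{blocks}) and (\ref{dims}).

\medskip\noindent{\it Form of the complex and quaternionic blocks.} The commutant of such a block contains an anti-Hermitian $I$ with $I^2=-1$. The antilinear $\sigma_\alpha$ exchange the two eigenspaces of $I$, so
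\begin{equation}
\chi_\alpha=\begin{pmatrix}0&A_\alpha\\-A_\alpha^T&0\end{pmatrix}. \label{hyp}
\end{equation}
Taking the trace of the $D$ term on each eigenspace shows that their dimensions are equal. Hence $s=2l$ is even, and the last column of (\ref{blocks}) follows.

\medskip\noindent{\it Existence of these blocks.} Take $l\times l$ matrices $A=(1,A_2,A_3)$, where $A_2$ is diagonal with distinct entries and $A_3=(b_{ij})$ has no zero entry. Then $A_2$ and $A_3$ have no common proper invariant subspace, so $A$ is a stable representation of the three-arrow Kronecker quiver. A transformation $A\to gAh$ therefore makes (\ref{hyp}) $D$ flat.

The pairs $(T,T')$ with $T\chi_\alpha=\chi_\alpha T'$ form the algebra ${\rm End}(A\oplus A^T)$. By (\ref{comm}) this algebra is closed under $(T,T')\to(\bar T',\bar T)$. It is thus the complexification of the commutant of the $\sigma_\alpha$. There are two cases.
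\begin{itemize}
\item Let $l\ge3$ and $b_{12}b_{23}b_{31}\ne b_{21}b_{32}b_{13}$. An isomorphism $A\simeq A^T$ would be conjugation by a diagonal matrix, which preserves these products. So none exists. The commutant is two-dimensional and contains $I$, and hence equals $\C$.
\item Let $l\ge1$ and let $A_3$ be symmetric. The commutant is then $\mathbb H$ or the algebra of real $2\times2$ matrices. Since $\chi$ is complex gauge equivalent to $\Omega\otimes A$, which is fixed by $SL(2,\C)$, the unbroken group has dimension at least three. The commutant is therefore $\mathbb H$.
\end{itemize}
In both cases the Pfaffian of $\sum x_\alpha\chi_\alpha$ is proportional to $\det(x_1+x_2A_2+x_3A_3)$. Varying $A_2$ gives infinitely many inequivalent blocks.

\medskip\noindent{\it Real blocks.} For odd $s=2j+1\ge3$, take $\chi_\alpha=\sqrt{\zeta/j(j+1)}\,t_\alpha$, which is $D$ flat. Suppose $T\chi_\alpha=\chi_\alpha\bar T$. Then ${\rm Re}\,T$ commutes with the $t_\alpha$ and is a scalar. The matrix ${\rm Im}\,T$ anticommutes with them. It therefore also commutes with their commutators, which are again the $t_\alpha$, and so it vanishes. The block is real.

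For even $s\ge8$, start from the sum of these blocks of sizes $3$ and $s-3$, for which $H_\chi=Z_2\times Z_2$. By (\ref{N}), exactly $3(s-3)$ fields of $N$ are odd under the relative sign. By the slice theorem, generic nearby vacua preserve only $\pm1$, and so are irreducible and real.

Whenever a real block of size $s$ exists, the slice theorem shows that it has a neighborhood of real blocks of dimension $\dim N=s(s-3)/2$. This is then the dimension of $\cN_s$. It is positive for $s\ge5$. For $s=3$ the irreducible variety $\cN_3$ is a single point.

\medskip\noindent{\it Small sizes.} There is no solution for $s=1$. For $s=2$ all solutions are $\sqrt\zeta z_\alpha\Omega$, which are quaternionic. For a quaternionic block of size $4$ and a complex block of size $6$, formula (\ref{N}) gives respectively
\begin{align*}
N&=2(3\times{\bf 1}+{\bf 3})-({\bf 1}+3\times{\bf 3})+{\bf 3}=5\times{\bf 1},\\
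N&=2(3_{2}+3_{-2}+9_0)-(6_2+6_{-2}+9_0)+1_0=10_0 .
\end{align*}
In each case $H_\chi$ acts trivially on $N$. This gives the first two columns of (\ref{dims}).

It also shows that every triple near such a block is complex gauge equivalent to one in $\chi+N$, and so is fixed by a conjugate of $H_\chi$. The triples whose stabilizer has smaller dimension form a Zariski-open set that misses this neighborhood, and so there are none. Hence every vacuum of size $4$ has $\dim H_\chi\ge3$, and every vacuum of size $6$ has $\dim H_\chi\ge1$. This excludes real and complex blocks of size $4$ and real blocks of size $6$.

\section{Runaway directions and higher-order terms}

\noindent{\it Proof of Result 2(b).} The scalar potential is at least a positive constant times
\[
\mathcal U=\sum_{\alpha,\beta}\|[X_\alpha,X_\beta]\|^2+\Big\|\sum_\alpha[X_\alpha,X_\alpha^\dagger]-\Theta\Big\|^2 .
\]
By scaling it suffices to show that $\inf\mathcal U>0$ for $\zeta=-1$. Suppose not, and take a sequence with $\mathcal U\to0$ for which $n>m$ and $m$ is as small as possible. A bounded subsequence would have a vacuum as a limit point, contrary to Result 2(a). Hence $\rho=\|X\|\to\infty$.

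Expanding the traces gives the identity
\[
\sum_{\alpha,\beta}\|[X_\alpha,X_\beta^\dagger]\|^2=\sum_{\alpha,\beta}\|[X_\alpha,X_\beta]\|^2+\Big\|\sum_\alpha[X_\alpha,X_\alpha^\dagger]\Big\|^2 .
\]
All commutators therefore stay bounded. Along a subsequence, $X_\alpha/\rho$ converges to commuting normal operators, not all zero. A generic linear combination of these is invertible on the orthogonal complement of their common kernel. Since it has degree one, this complement has the same dimension $p\ge1$ in each degree. In particular $m\ge p$.

The operator $\Delta=\sum_\alpha(X_\alpha^\dagger X_\alpha+X_\alpha X_\alpha^\dagger)$ has degree zero and commutes with $J$. Its eigenvalues divide into a group of size $o(\rho^2)$ and a group of order $\rho^2$. Let $\Pi$ be the spectral projector onto the first group. Its ranks in the three degrees are $(m-p,n-p,n-p)$.

We have $\|[\Delta,X_\alpha]\|=O(\rho)$, and the spectral gap is of order $\rho^2$. Hence $\|[\Pi,X_\alpha]\|=O(\rho^{-1})$. The commutators of the operators $\Pi X_\alpha\Pi$ and their adjoints thus differ from the projected commutators by $O(\rho^{-2})$. These operators give a sequence with $\mathcal U\to0$ for the ranks $(m-p,n-p)$, which contradicts the choice of $m$.

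\medskip\noindent{\it Proof of Result 2(c).} Choose a ball about the origin on which the Taylor series of $W$ converges and the metric of $K$ is positive. Let $\phi$ be a vacuum in this ball with $\zeta<0$. Then $\phi\ne0$, and $\partial_iK\,(\lambda\phi)^i=\zeta\tr\lambda$ for every Hermitian generator $\lambda$.

If $e^{-t\lambda}\phi$ converges as $t\to\infty$, the path stays in the ball. The function $K(e^{-t\lambda}\phi)$ is convex in $t$, because it is subharmonic for complex $t$ and independent of ${\rm Im}\,t$. It has a finite limit, so its derivative at $t=0$ is not positive. This says $\zeta\tr\lambda\ge0$, so $\phi$ is semistable.

The closure of the complexified orbit of $\phi$ therefore contains a solution $\phi'$ of the canonical $D$ terms (\ref{D}) with parameter $\zeta'=-\|\phi\|^2$. We claim that $\|\phi'\|/\|\phi\|$ is bounded uniformly in $\phi$. Otherwise $\phi'/\|\phi'\|$ would have a limit point of unit norm solving (\ref{D}) with zero FI term. Since $\phi'$ and $\phi$ have the same invariants, every homogeneous invariant of positive degree would vanish at that point, which is impossible.

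Each homogeneous part of $W$ is invariant under the complexified group. So $W$ extends invariantly to the union of the complexified orbits through the ball, and $dW$ vanishes on the orbit of $\phi$. For small $\phi$ the point $\phi'$ lies in the ball, and $dW(\phi')=0$ by continuity.

Suppose now that vacua $\phi$ with $\zeta<0$ exist arbitrarily close to the origin. The bounded points $\phi'/\|\phi\|$ solve (\ref{D}) with parameter $-1$ and satisfy $dW_3=O(\|\phi\|)$. Any limit point contradicts Result 2(a).

\section{The $Z_7$ and $Z_3\times Z_3$ orientifolds}

Both models have gauge group $U(4)^3\times SO(8)$ \cite{KS}. Their vacuum equations are again (\ref{X}), but $E$ is now graded by the characters of the orbifold group. The operator $X_\alpha$ shifts the degree by the character $\nu_\alpha$ of the $\alpha$th coordinate. On $E_\nu$ the operator $\Theta$ equals $\theta_\nu$, with $\theta_{-\nu}=-\theta_\nu$. We treat the three FI parameters as independent.

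\medskip\noindent{\it For $Z_7$, vacua exist for all FI parameters.} Here $\dim E_0=8$, all other $E_\nu$ have dimension $4$, and we may take $\nu_1=1$. On $\C^7$ put $X_1e_j=x_je_{j+1}$ and $X_2=X_3=0$. The $D$ terms $|x_{j-1}|^2-|x_j|^2=\theta_j$ can be solved because $\sum_j\theta_j=0$. Two copies of this solution, their two mirror images, and four further vectors in $E_0$ on which $X=0$ make up a vacuum.

\medskip\noindent{\it For $Z_3\times Z_3$, vacua exist if and only if at least one $\zeta_a\equiv\theta_{-\nu_a}$ is non-negative.} Here $\dim E_0=8$, $\dim E_{\pm\nu_a}=4$, and $E_{\pm(\nu_1-\nu_2)}=0$. Let $\psi_a$ be the $8\times4$ block of $X_a$ that maps $E_{-\nu_a}$ to $E_0$. For $a\ne b$, the condition $[X_a,X_b]=0$ on $E_{-\nu_a}$ gives $\psi_b^T\psi_a=0$.

If all $\zeta_a<0$, the $D$ terms force each $\psi_a$ to have rank $4$. The three images are mutually orthogonal for the symmetric bilinear form on $\C^8$. Their sum is the image of $P=\bar P$, which is closed under complex conjugation, so the form is nondegenerate on it. The sum is therefore direct, which would require $12\le8$.

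Otherwise at most two $\zeta_a$ are negative. For each of them, let $\psi_a$ be $\sqrt{|\zeta_a|}$ times a real isometry, with mutually orthogonal images. For each $\zeta_a\ge0$, give the antisymmetric tensor of the $a$th $U(4)$ the VEV $\sqrt{\zeta_a}\,(\Omega\oplus\Omega)$. The $D$ terms then hold. The $X_a$ act on mutually orthogonal subspaces, so they commute.

\end{document}
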